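\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.6cm,vmargin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\tb}{\textbf}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Cal}{Cal}
\DeclareMathOperator{\Int}{Int}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Quasi-morphisms on Liouville manifolds:\\ a counterexample and a rigidity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove a conjecture of L.\ Polterovich by constructing an infinite-dimensional space of homogeneous quasi-morphisms on the compactly supported Hamiltonian group of $T^*S^1$, and of every other complete Liouville surface except the plane. In all dimensions, we prove the conclusion of the conjecture under a one-sided bound on positive elements. This extends Zapolsky's vanishing theorem for stable quasi-morphisms.
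\end{abstract}

\section{Background and main results}

The \emph{defect} of a real-valued function $\mu$ on a group is
$$D(\mu)=\sup_{a,b}|\mu(ab)-\mu(a)-\mu(b)|\,,$$
and functions of finite defect are called \emph{quasi-morphisms}. A quasi-morphism is \emph{homogeneous} if it restricts to a homomorphism on each cyclic subgroup. It is then invariant under conjugation and additive on commuting elements.

For a symplectic manifold $(W^{2n},\omega)$ without boundary, let $\Ham(W)$ be the group of time-one maps of compactly supported Hamiltonians, and let $\wt\Ham(W)$ be its universal cover. A Hamiltonian $H\in C_c^\infty(W\times[0,1])$ generates an isotopy $\phi_H^t$, whose class in $\wt\Ham(W)$ we denote by $\wt\phi_H$. If $W$ is open, we have the Calabi homomorphism $\Cal(\wt\phi_H)=\int_0^1\int_WH_t\,\omega^n\,dt$. Two classical sources of further quasi-morphisms are:
\begin{itemize}
\item averaging rotation numbers or braid invariants against the volume \cite{BG,GG,ShAction};
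\item spectral invariants in Floer theory \cite{EP,MVZ,ShZoll}.
\end{itemize}
When these constructions are applied to larger and larger domains in a cotangent bundle, the defect grows, and no quasi-morphism on the whole group results.

Following \cite{Z}, we call $(W,\omega=d\lambda)$ a \emph{complete Liouville manifold} if the vector field $\omega$-dual to $\lambda$ is complete and points outward along the boundaries of some compact domains $W_1\subset W_2\subset\cdots$ whose interiors cover $W$. The next conjecture is recorded in \cite{Z}, where the case of cotangent bundles is attributed to Polterovich.

\begin{conj}\label{conj}
If $W$ is a complete Liouville manifold, then every homogeneous quasi-morphism on $\Ham(W)$ or $\wt\Ham(W)$ is a multiple of $\Cal$.
\end{conj}

\noindent Compositions of $\Cal$ with discontinuous additive maps $\R\to\R$ should be disregarded here. The real question is whether every homogeneous quasi-morphism is a homomorphism.

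A function $\mu$ on $\wt\Ham(W)$ is \emph{stable} if $\mu(\wt\phi_{H'})-\mu(\wt\phi_H)\leq\int_0^1\max(H'_t-H_t)\,dt$ for all $H,H'$. Zapolsky \cite{Z} proved that on a connected complete Liouville manifold every stable homogeneous quasi-morphism is zero. Our first result says that the conjecture itself fails, already for cotangent bundles.

\begin{thm}\label{thm:A}
Let $(W,\omega)$ be a connected noncompact symplectic surface which is not simply connected. Then $\Ham(W)$ carries an infinite-dimensional vector space of homogeneous quasi-morphisms, no nonzero element of which is a homomorphism. In particular, Conjecture \ref{conj} is false for $T^*S^1$.
\end{thm}

Some hypothesis on $\mu$ is therefore necessary. Our second result shows that much less than stability is enough. Call $a\in\wt\Ham(W)$ \emph{positive} if $a=\wt\phi_H$ for some $H\geq0$, and recall the one-sided Hofer seminorms (compare \cite{McD})
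$$\rho^+(a)=\inf\Big\{\int_0^1\max_WH_t\,dt\ \Big|\ \wt\phi_H=a\Big\}\,,\qquad\rho^-(a)=\rho^+(a^{-1})\,.$$

\begin{thm}\label{thm:B}
Let $W$ be a connected complete Liouville manifold of any dimension, and let $\mu$ be a homogeneous quasi-morphism on $\wt\Ham(W)$. Suppose that for some $\kappa\geq0$
\begin{equation}\label{eq:hyp}
\mu(a)\geq-\kappa\,\rho^+(a)\quad\text{for all positive }a\,.
\end{equation}
Then $\mu=c\Cal$ for some $c\geq0$.
\end{thm}

\noindent Since $\rho^-$ vanishes on positive elements, and $\Cal$ is unbounded on Hamiltonians with $0\leq H\leq1$, we obtain the following.

\begin{coroll}\label{cor}
Let $W$ be as in Theorem \ref{thm:B}, and let $\mu$ be a homogeneous quasi-morphism on $\wt\Ham(W)$.
\begin{enumerate}
\item If $\mu\geq0$ on positive elements, then $\mu$ is a multiple of $\Cal$.
\item If $|\mu|\leq\kappa(\rho^++\rho^-)$ for some $\kappa$, then $\mu=0$.\qed
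\end{enumerate}
\end{coroll}

\begin{rem}
\begin{itemize}
\item Part (i) assumes no continuity at all, and part (ii) assumes no monotonicity.
\item A stable function $\sigma$ with $\sigma(1)=0$ satisfies $-\rho^-\leq\sigma\leq\rho^+$, so (ii) contains the theorem of \cite{Z}. It also applies whenever $|\mu(a)|$ is bounded by a constant times a finite sum of terms $|\sigma_i(a^{\pm1})|$, where the $\sigma_i$ are such functions and need not be quasi-morphisms. This covers differences of spectral invariants, as well as quasi-morphisms which are Lipschitz for a spectral norm.
\item On $\Ham(\R^2)$ all homogeneous quasi-morphisms are homomorphisms, by Kotschick \cite{K}; see also Lemma \ref{lem:local}. Thus Theorem \ref{thm:A} decides the conjecture for every connected complete Liouville surface: it holds only for the plane.
\end{itemize}
\end{rem}

\noindent\tb{Discussion.} Theorem \ref{thm:A} belongs to a line of work started by Bowden--Hensel--Webb \cite{BHW}, who used the fine curve graph to construct quasi-morphisms on diffeomorphism groups of closed surfaces of positive genus. Their construction involves no area form, so the failure of the conjecture in positive genus is to be expected from their work. The essential case for us is $T^*S^1$. There the area form must play a role, since the identity component of the group of compactly supported diffeomorphisms of an open annulus has no nonzero homogeneous quasi-morphisms \cite{BIP}.

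The closest precedent known to us is due to Jia--Webb \cite{JW}, who obtain quasi-morphisms on $\Ham(S^2)$ from a hyperbolic graph of curves subject to an area constraint. Projections to pairwise overlapping subsurfaces were exploited by Bestvina--Bromberg--Fujiwara \cite{BBF} and Horbez--Qing--Rafi \cite{HQR}, and a version for homeomorphism groups appears in Jia--Long \cite{JL}. We borrow this idea, but our proof is elementary and uses no results from these papers.

Two questions remain open. Our counterexamples are two-dimensional, and we do not decide whether \eqref{eq:hyp} can be dropped in dimension at least four. They are also discontinuous in Hofer's metric (Remark \ref{rem:hofer}), and we do not know whether $\rho^++\rho^-$ in Corollary \ref{cor}(ii) can be replaced by the Hofer seminorm, which is a priori larger.

\section{Proofs}

Sections \ref{ss:curtains} and \ref{ss:bands} develop the combinatorial and topological tools for Theorem \ref{thm:A}, which is proved in Section \ref{ss:proofA}. Sections \ref{ss:Liouville} and \ref{ss:proofB} treat Theorem \ref{thm:B} and can be read independently.

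\medskip
\noindent\tb{Overview of the proofs.} Consider the Hamiltonian images of the annulus $S^1\times[0,1]\subset T^*S^1$, which we call bands. A line joining the two ends of $T^*S^1$ has a twisting number in every band. If two bands cut through one another, a line cannot twist much in both of them, when the twisting in each is measured relative to the other. Since Hamiltonian maps have no flux, two bands which do not cut through one another are close in the sense of area. These two facts produce long chains of bands that are ordered like edges along a path in a tree. Counting such chains between a line and its image gives a quasi-morphism whose defect does not depend on the size of the supports.

For Theorem \ref{thm:B}, we first subtract a multiple of $\Cal$ so that $\mu$ vanishes on elements supported in balls. The skeleton of a Liouville domain has volume zero, and this allows us to find $m$ conjugates of any given element whose product has $\rho^+$ much smaller than $m$. As a result, \eqref{eq:hyp} improves to the same inequality with $\kappa=0$. Finally we rescale by the Liouville flow, as in \cite{Z}, to dominate all powers of an element by products of a fixed number of elements supported in balls.

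\subsection{Counting curtains}\label{ss:curtains}

The construction in this section is a variant of Brooks's counting quasi-morphisms \cite{Br}. Strong separation is modelled on Behrstock--Charney \cite{BC}, and curtains and the gluing of chains on Petyt--Spriano--Zalloum \cite{PSZ}.

Let a group $G$ act on a nonempty set $X$. Fix a $G$-invariant family of ordered pairs $c=(c^-,c^+)$ of disjoint subsets of $X$. We call these pairs \emph{curtains}, and $c^\pm$ their \emph{sides}.

\begin{defin}
Two sets $U,U'\subset X$ are \emph{strongly separated} if they are disjoint and, for every curtain $k$, at least one of the four sets $U\cap k^\pm$, $U'\cap k^\pm$ is empty. We write $c<c'$ if $X\setminus c^+$ and $X\setminus c'^-$ are strongly separated.
\end{defin}

\noindent Strong separation passes to subsets. Also, $c<c'$ implies
\begin{equation}\label{eq:nested}
c^-\subset X\setminus c^+\subset c'^-\qquad\text{and}\qquad c'^+\subset X\setminus c'^-\subset c^+\,.
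\end{equation}
A \emph{chain from $Y\subset X$ to $Y'\subset X$} is a sequence $c_1<\dots<c_r$ with $Y\subset c_1^-$ and $Y'\subset c_r^+$. By \eqref{eq:nested}, we then have $Y\subset c_i^-$ and $Y'\subset c_i^+$ for all $i$. Let $L(Y,Y')$ be the supremum of the lengths $r$ of such chains, or zero if there are none.

\begin{prop}\label{prop:count}
Suppose that any two points of $X$ are joined by a finite sequence in which consecutive points never lie on opposite sides of a curtain. Then $L(x,y)<\infty$ for all $x,y\in X$, and there is a homogeneous quasi-morphism $\mu$ on $G$ with $D(\mu)\leq36$ such that
\begin{equation}\label{eq:approx}
\big|\mu(g)-L(x,gx)+L(gx,x)\big|\leq9\quad\text{for all }g\in G\,,\ x\in X\,.
\end{equation}
In particular, $\mu(g)=0$ if $g$ fixes a point of $X$.
\end{prop}

\begin{proof}
For $x,y,z\in X$ put $S=L(x,\{y,z\})+L(\{x,z\},y)$. We claim that
\begin{equation}\label{eq:tripod}
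S-2\leq L(x,y)\leq S+1\,.
\end{equation}
Let $c_1<\dots<c_r$ be a chain from $x$ to $y$. By \eqref{eq:nested}, the indices $i$ with $z\in c_i^+$ form an initial segment $1,\dots,j$, possibly empty, and $z\in c_i^-$ for all $i\geq j+2$. This gives the upper bound.

For the lower bound, let $c_1<\dots<c_r$ be a chain from $x$ to $\{y,z\}$, and let $k_1<\dots<k_s$ be a chain from $\{x,z\}$ to $y$. Both are chains from $x$ to $y$, so we may assume $r,s\geq2$. The sets $U=X\setminus c_{r-1}^+$ and $U'=X\setminus c_r^-$ are strongly separated, and
$$x\in U\cap k_1^-\,,\qquad z\in U'\cap k_1^-\,,\qquad y\in U'\cap k_1^+\,.$$
Hence $U\subset X\setminus k_1^+$. Since $k_1<k_2$, it follows that $U$ is strongly separated from $X\setminus k_2^-$. Thus $c_1<\dots<c_{r-1}<k_2<\dots<k_s$ is a chain from $x$ to $y$, and \eqref{eq:tripod} is proved.

The upper bound implies $L(x,y)\leq L(x,z)+L(z,y)+1$, so $L(x,y)$ is finite by our assumption. Put $m(x,y)=L(x,y)-L(y,x)$. Given $x,y,z$, let $b_x=L(x,\{y,z\})-L(\{y,z\},x)$, and define $b_y,b_z$ symmetrically. By \eqref{eq:tripod} we have $|m(x,y)-b_x+b_y|\leq3$, and likewise for the other two pairs. Therefore
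$$|m(x,y)+m(y,z)-m(x,z)|\leq9\,.$$
As $m$ is $G$-invariant, $g\mapsto m(x,gx)$ is a quasi-morphism of defect at most $9$, and a change of $x$ alters it by a bounded function. Its homogenization $\mu(g)=\lim_jm(x,g^jx)/j$ is thus independent of $x$ and satisfies \eqref{eq:approx}. This in turn gives $D(\mu)\leq 9+3\cdot9$.
\end{proof}

\subsection{Twisting in bands}\label{ss:bands}

Let $W$ be as in Theorem \ref{thm:A}, and put $G=\Ham(W)$ and $S^1=\R/\Z$. Choose an embedded circle $\gamma\subset W$ which is nonseparating if $W$ has positive genus, and noncontractible if $W$ is planar. No component of $W\setminus\gamma$ is relatively compact in $W$, so there is a properly embedded line $F\subset W$ meeting $\gamma$ transversely at exactly one point. Multiplying $\omega$ by a constant does not change $G$. After doing so and adjusting $F$, we may assume that $\gamma$ has a neighborhood
$$N=S^1\times[-10,10]\ni(q,p)\,,\qquad\omega|_N=dp\wedge dq\,,\qquad F\cap N=\{q=0\}\,.$$

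Let $Z\to W$ be the covering associated with the infinite cyclic group generated by $\gamma$. Then $Z$ is an open annulus, and $N\cup F$ lifts to it homeomorphically. We identify $Z$ with $S^1\times\R$ by a diffeomorphism which extends the coordinates on the lift of $N$ and takes the lift of $F$ to $\{q=0\}$. We refer to $p$ as the height. For $W=T^*S^1$ one can simply take $Z=W$, with $F$ a fiber.

Every compactly supported isotopy of $W$ lifts to $Z$. The lifted time-one map depends only on the time-one map downstairs, because it is the identity over the complement of a compact set. It preserves the orientation and the degrees of loops, and hence each end of $Z$. In this way $G$ acts on $Z$, preserving the lifted area form.

Lift a primitive of $\omega$ to $Z$. The \emph{level} of a smooth embedded circle of degree one is the integral of this primitive over it, minus the integral over $\{p=0\}$. Levels are $G$-invariant, since Hamiltonian maps are exact. If one circle lies above another, the difference of their levels is the area between them. In particular, the level of $\{p=s\}$ increases strictly with $s$, and equals $s$ for $|s|\leq10$.

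A \emph{line} will mean a properly and topologically embedded copy of $\R$ joining the two ends of $Z$. For a continuous function $e\colon\R\to\R$ we have the line
$$F_e=\{(e(p)\bmod1,\,p)\mid p\in\R\}\,.$$
Thus $F_0$ is the lift of $F$.

\begin{defin}
Let $A=S^1\times[0,1]\subset Z$. A \emph{band} is a set $C=\theta A$ together with the element $\theta\in G$. Its boundary circles $\partial_-C=\theta(S^1\times\{0\})$ and $\partial_+C=\theta(S^1\times\{1\})$ have levels $0$ and $1$. A \emph{crossing} of $C$ is an embedded arc $\alpha$ from $\partial_-C$ to $\partial_+C$ whose interior lies in $\Int C$. Its \emph{winding} is $w_C(\alpha)=\int_{\theta^{-1}\alpha}dq$. If $x$ is a line or an embedded circle meeting both $\partial_-C$ and $\partial_+C$, its \emph{twisting} in $C$ is
$$t_C(x)=\sup\{w_C(\alpha)\mid\alpha\subset x\text{ is a crossing of }C\}\,.$$
\end{defin}

\noindent Such an $x$ does contain a crossing, since $\Int C$ is the only component of $Z\setminus\partial C$ adjacent to both boundary circles. Every line meets both boundary circles of every band. We regard $A$ as a band with $\theta=1$. Note that $t_{gC}(gx)=t_C(x)$ for $g\in G$.

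\begin{lemma}\label{lem:disjoint}
The windings of two crossings of $C$ with disjoint interiors differ by at most $1$. Consequently $t_C(x)$ is finite, and:
\begin{enumerate}
\item $|w_C(\alpha)-t_C(x)|\leq1$ if the crossing $\alpha$ is contained in $x$ or is disjoint from $x$;
\item $|t_C(x)-t_C(y)|\leq1$ if $x$ and $y$ are disjoint and both twistings are defined.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $C=A$. The lifts of the first crossing to $\R\times[0,1]$ are disjoint integer translates of one arc. A lift of the second crossing lies between two consecutive translates, which gives the first claim. The interior of a crossing contained in $x$ is a component of $x\cap\Int C$, so two such crossings coincide or have disjoint interiors. The remaining claims follow.
\end{proof}

We call two bands $B,C$ \emph{transverse} if each boundary circle of $B$ meets each boundary circle of $C$. No differential transversality is implied. In this case we put $t_B(C)=t_B(\partial_-C)$. The next lemma is a form of Behrstock's inequality \cite{Be}, and its proof follows Leininger's argument, as presented in \cite{Ma}.

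\begin{lemma}\label{lem:behrstock}
Let $B,C$ be transverse bands and let $x$ be a line. If $|t_B(x)-t_B(C)|>3$, then $|t_C(x)-t_C(B)|\leq3$.
\end{lemma}

\begin{proof}
Choose crossings $\alpha\subset x$ and $\beta_\pm\subset\partial_\pm C$ of $B$. By Lemma \ref{lem:disjoint}(i), we have $|w_B(\alpha)-w_B(\beta_\pm)|>1$, so the interior of $\alpha$ meets both $\beta_-$ and $\beta_+$. It therefore contains a crossing $\alpha'$ of $C$. This crossing lies in $x$. It also lies in $\Int B$, so it is disjoint from $\partial_-B$. Hence both $t_C(x)$ and $t_C(B)$ are within $1$ of $w_C(\alpha')$.
\end{proof}

Define the distance between two essential embedded circles to be the area of the symmetric difference of the regions below them. Let $d(B,C)$ be the distance between $\partial_-B$ and $\partial_-C$. This is a $G$-invariant pseudometric on bands.

\begin{lemma}\label{lem:area}
If $d(B,C)>2$, then $B$ and $C$ are transverse.
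\end{lemma}

\begin{proof}
Suppose that a boundary circle of $B$ is disjoint from a boundary circle of $C$. Disjoint essential circles have different levels, so after exchanging $B$ and $C$ if necessary, these circles are $\partial_+B$ and $\partial_-C$. The distance between them is the difference of their levels, which is $1$. The distance from $\partial_-B$ to $\partial_+B$ is also $1$, so $d(B,C)\leq2$.
\end{proof}

Finally, we compute the twisting of $F_e$ in an arbitrary band $C$. Put
$$u(C)=\max_{\partial_-C}p\,,\qquad v(C)=\min_{\partial_+C}p\,.$$

\begin{lemma}\label{lem:shear}
Let $e\colon\R\to\R$ be continuous, and write $u=u(C)$, $v=v(C)$.
\begin{enumerate}
\item If $u\geq v$, then $|t_C(F_e)-t_C(F_0)|\leq4$.
\item If $u<v$, then $0\leq u<v\leq1$ and
$\big|t_C(F_e)-t_C(F_0)-\big(e(v)-e(u)\big)\big|\leq7$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any rotation $F_{e+\mathrm{const}}$ of $F_e$ is equal to $F_e$ or disjoint from it. We first observe that
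\begin{equation}\label{eq:half}
|t_C(F_e)-t_C(F_{e'})|\leq2\quad\text{if $e-e'$ is constant on $[u,\infty)$ or on $(-\infty,v]$.}
\end{equation}
In the first case, rotate both lines so that they pass through a highest point of $\partial_-C$. The rays going up from this point coincide and do not meet $\partial_-C$ again. They thus contain a common crossing of $C$, and Lemma \ref{lem:disjoint}(i) applies. In the second case, go down from a lowest point of $\partial_+C$.

Let $e_1(p)=e(\min(p,v))$. If $u\geq v$, then \eqref{eq:half} applies to the pairs $(e,e_1)$ and $(e_1,0)$, proving (i).

Now let $u<v$. Then $S^1\times(u,v)\subset\Int C$. The horizontal circles in this set have levels between $0$ and $1$, whence $0\leq u<v\leq1$. Let $e_2(p)=e_1(\max(p,u))$. Applying \eqref{eq:half} twice gives $|t_C(F_e)-t_C(F_{e_2})|\leq4$.

Choose an integer $k$ within $\frac12$ of $e(v)-e(u)$. There is a continuous function $e_3$, equal to $0$ on $(-\infty,u]$ and to $k$ on $[v,\infty)$, such that $e_3-e_2$ has oscillation at most $\frac12$. Some rotation of $F_{e_2}$ is then disjoint from $F_{e_3}$, so $|t_C(F_{e_2})-t_C(F_{e_3})|\leq2$.

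The homeomorphism $T(q,p)=(q+e_3(p),p)$ is the identity outside $\Int C$, and maps the crossings in $F_0$ bijectively to those in $F_{e_3}$. A crossing $\alpha$ starts at height at most $u$ and ends at height at least $v$. The loop formed by $T\alpha$ and the reverse of $\alpha$ therefore has degree $k$. As $G$ preserves degrees, $w_C(T\alpha)=w_C(\alpha)+k$. Thus $t_C(F_{e_3})=t_C(F_0)+k$, and (ii) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{ss:proofA}

\tb{Step 1: The quasi-morphisms $\mu_K$.} Let $X$ be the set of lines which can be joined to $F_0$ by a finite sequence of lines in which consecutive ones are disjoint.

We claim that $X$ is preserved by the lift of any compactly supported smooth isotopy $\theta_t$ of $W$ with $\theta_0=1$. Let $F'\subset W$ be a parallel copy of $F$, disjoint from it, and let $F_0'$ be its lift parallel to $F_0$. If $|t-t'|$ is small enough, then $\theta_{t'}F\cap\theta_tF'=\varnothing$, so the line $\theta_tF_0'$ is disjoint from both $\theta_tF_0$ and $\theta_{t'}F_0$. Hence $\theta_1F_0\in X$, which proves the claim. In particular, $G$ acts on $X$.

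Fix $K\geq200$. To each band $C$ we assign the curtain $c_C$ with sides
$$c_C^-=\{x\in X\mid t_C(x)\leq K\}\,,\qquad c_C^+=\{x\in X\mid t_C(x)\geq2K\}\,.$$
We have $gc_C=c_{gC}$. By Lemma \ref{lem:disjoint}(ii), disjoint lines never lie on opposite sides of a curtain. Proposition \ref{prop:count} thus yields a homogeneous quasi-morphism $\mu_K$ on $G$.

Suppose that $\theta\in G$ is generated by a Hamiltonian supported in a closed disk. We can move $F$ off this disk by a compactly supported smooth isotopy. The lift of the resulting line is a point of $X$ fixed by $\theta$, so $\mu_K(\theta)=0$. Such elements generate $G$, by the fragmentation lemma \cite{Ba}. Therefore the only homomorphism in the linear span of the $\mu_K$ is zero. It remains to show that this span has infinite dimension.

\medskip
\tb{Step 2: A pair of curtains with $c_A<c_B$.} Choose a smooth function $V\colon S^1\to\R$ vanishing near $0$, with $|V'|\leq6$ and $\int_{S^1}|V'|\,dq=5$. Let $\psi\in G$ be generated by $V(q)$ times a cutoff function of $p$ which is supported in $(-10,10)$ and equals $1$ on $[-8,8]$. Then $\psi F_0=F_0$, and the two circles $\psi^{\pm1}(\partial_-A)$ are the graphs of $V'$ and $-V'$, in some order. Hence $d(A,\psi^{\pm1}A)=5$, and these bands are transverse to $A$. An arc in a graph over $S^1$ has winding at most $1$ in absolute value, so $|t_A(\psi^{\pm1}A)|\leq1$.

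Next, choose $f\in C_c^\infty((-10,10))$ which is nondecreasing on $[0,1]$ and satisfies
$$f(1)-f(0)=3K\,,\qquad\int f\,dp=0\,.$$
The shear $\phi(q,p)=(q+f(p),p)$ of $N$, extended by the identity, belongs to $G$. It preserves $A$ and its boundary circles, and adds $3K$ to the winding of every crossing of $A$. Put
$$g=\phi\psi\,,\qquad B=gA\,.$$
Then $d(A,B)=d(\phi^{-1}A,\psi A)=5$, so $A$ and $B$ are transverse. Moreover,
$$t_A(B)=t_A(\psi A)+3K\in[3K-1,3K+1]\,,\qquad t_B(A)=t_A(\psi^{-1}A)\in[-1,1]\,.$$

We claim that $c_A<c_B$, that is, the subsets $U=\{t_A<2K\}$ and $U'=\{t_B>K\}$ of $X$ are strongly separated. By Lemma \ref{lem:behrstock}, we have $t_B\leq4$ on $U$ and $t_A\geq3K-4$ on $U'$. So $U$ and $U'$ are disjoint, and
\begin{equation}\label{eq:gap}
\inf_{U'}t_E-\sup_Ut_E\geq K-4>6\quad\text{for both }E=A\text{ and }E=B\,.
\end{equation}
Let $C$ be any band. Since $d(A,B)=5$, Lemma \ref{lem:area} shows that $C$ is transverse to some $E\in\{A,B\}$. By \eqref{eq:gap}, the inequality $|t_E(x)-t_E(C)|>3$ holds either for all $x\in U$ or for all $x\in U'$. On that set, Lemma \ref{lem:behrstock} gives $|t_C(x)-t_C(E)|\leq3$. The set therefore misses one of the sides of $c_C$, and the claim is proved.

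\medskip
\tb{Step 3: $\mu_K(g)\geq\frac12$.} We have $gF_0=F_f$, $t_A(F_0)=0$ and $t_A(F_f)=3K$. By Step 2,
$$c_A<c_{gA}<\dots<c_{g^{17}A}$$
is a chain from $F_0$ to $g^{18}F_0$. Hence $L(F_0,g^{18}F_0)\geq18$.

On the other hand, $f$ is nondecreasing on $[0,1]$, so Lemma \ref{lem:shear} gives $t_C(gF_0)-t_C(F_0)\geq-7$ for every band $C$. Applying this to the bands $g^{-i}C$ for $0\leq i\leq17$ and summing, we get
$$t_C(g^{18}F_0)-t_C(F_0)\geq-126>-K\,.$$
Thus $L(g^{18}F_0,F_0)=0$. By \eqref{eq:approx}, $18\,\mu_K(g)\geq18-9$.

\medskip
\tb{Step 4: $D(\mu_K)\geq\frac12$.} Since $\psi$ fixes $F_0$, we have $\mu_K(\psi)=0$. By Step 3, it suffices to prove that $\mu_K(\phi)=0$. For this we show that for every $j$, chains between $F_0$ and $\phi^jF_0=F_{jf}$, in either direction, have length at most one.

Suppose that $c_C<c_{C'}$ is such a chain. By Lemma \ref{lem:shear}, the pairs $(u,v)$ of both $C$ and $C'$ satisfy $0\leq u<v\leq1$. For $0<\epsilon<\frac12$, let $E$ be the image of $A$ under an element of $G$ which acts on $A$ by $(q,p)\mapsto(q,p+\epsilon\cos2\pi q)$. Then $(u(E),v(E))=(\epsilon,1-\epsilon)$, and we choose $\epsilon$ so that this pair differs from those of $C$ and $C'$. The functionals
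$$e\mapsto e(v(C))-e(u(C))\qquad\text{and}\qquad e\mapsto e(v(E))-e(u(E))$$
on $C_c^\infty((-10,10))$ are then linearly independent. For $e$ in this space, $F_e\in X$ by Step 1. By Lemma \ref{lem:shear}(ii), we can therefore prescribe $t_C(F_e)$ and $t_E(F_e)$ arbitrarily, up to an error of $7$. It follows that $X\setminus c_C^+$ meets both sides of $c_E$. By the same argument, so does $X\setminus c_{C'}^-$. This contradicts $c_C<c_{C'}$.

\medskip
\tb{Step 5: Infinite dimension.} Fix $\theta\in G$. By the definition of $X$ and Lemma \ref{lem:disjoint}(ii),
$$M=\sup_C|t_C(\theta F_0)-t_C(F_0)|<\infty\,,$$
and $M$ does not depend on $K$. Summing as in Step 3, we get $|t_C(\theta^jF_0)-t_C(F_0)|\leq jM$ for all $C$ and $j\geq1$. If $K>jM$, then no curtain has $F_0$ and $\theta^jF_0$ on opposite sides, and \eqref{eq:approx} gives $|\mu_K(\theta)|\leq9/j$. Hence $\mu_K\to0$ pointwise as $K\to\infty$.

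On a finite-dimensional space of functions, every seminorm is continuous for pointwise convergence. If the $\mu_K$ spanned such a space, we would therefore have $D(\mu_K)\to0$, contrary to Step 4. This proves the theorem.\qed

\begin{rem}\label{rem:hofer}
For fixed $K$, the function $f$ in Step 2 can be chosen with arbitrarily small $L^1$-norm, and $\phi$ then has arbitrarily small Hofer norm. Since $\mu_K(\phi\psi)\geq\frac12$ and $\mu_K(\psi)=0$, the quasi-morphism $\mu_K$ is not Hofer continuous.
\end{rem}

\subsection{Local elements and averaging}\label{ss:Liouville}

From now on, $W$ is a connected complete Liouville manifold with exhaustion $(W_k)$ and Liouville flow $\Delta_s$. Thus $\Delta_s^*\omega=e^s\omega$, and $\Delta_{-s}(W_k)\subset W_k$ for $s\geq0$. Conjugation by $\Delta_s$ is an automorphism $R_s$ of $\wt\Ham(W)$, given by
$$R_s(\wt\phi_H)=\wt\phi_{e^sH\circ\Delta_{-s}}\,.$$

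The isotopy $\phi_H^t\phi_{H'}^t$ is generated by $H_t+H'_t\circ(\phi_H^t)^{-1}$, and $(\phi_H^t)^{-1}\phi_{H'}^t$ is generated by $(H'_t-H_t)\circ\phi_H^t$. The positive elements form a conjugation-invariant semigroup. Write $a\preceq b$ if $a^{-1}b$ is positive. Such inequalities can be multiplied, and $H\leq H'$ implies $\wt\phi_H\preceq\wt\phi_{H'}$. Also, $\rho^+$ is subadditive and vanishes on inverses of positive elements, so
\begin{equation}\label{eq:mono}
a\preceq b\quad\Longrightarrow\quad\rho^+(a)\leq\rho^+(b)\,.
\end{equation}

A \emph{Darboux ball} is the image of a symplectic embedding of a closed round ball $B(r)\subset\R^{2n}$. An element of $\wt\Ham(W)$ is \emph{local} if it is generated by a Hamiltonian supported in the interior of a Darboux ball. Since $\Delta_s$ maps Darboux balls to Darboux balls, $R_s$ preserves local elements. We use two theorems of Banyaga \cite{Ba}:
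\begin{itemize}
\item the local elements generate $\wt\Ham(W)$;
\item the kernel of $\Cal\colon\wt\Ham(\Int B(r))\to\R$ is perfect.
\end{itemize}
The first lemma rests on the displacement argument of \cite{K,BIP}.

\begin{lemma}\label{lem:local}
For every homogeneous quasi-morphism $\mu$ on $\wt\Ham(W)$ there is an additive map $\alpha\colon\R\to\R$ such that $\mu=\alpha\circ\Cal$ on local elements.
\end{lemma}

\begin{proof}
Let $\iota\colon B(r)\to W$ be a symplectic embedding. For $s\geq0$, the formula $\iota_s(z)=\Delta_s\iota(e^{-s/2}z)$ defines a symplectic embedding of $B(e^{s/2}r)$. Given $m$, choose $s$ so large that this ball contains $m$ disjoint translates $B(r)+z_j$. Each embedding $z\mapsto\iota_s(z+z_j)$ of $B(r)$ is isotopic to $\iota$ through symplectic embeddings. By isotopy extension, there are $\psi_1,\dots,\psi_m\in\Ham(W)$ such that the balls $\psi_j\iota(B(r))$ are pairwise disjoint.

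On the subgroup of elements generated in the interior of $\iota(B(r))$, the map $a\mapsto\prod_j\psi_ja\psi_j^{-1}$ is a homomorphism which multiplies $\mu$ by $m$. The defect of $\mu$ on this subgroup is thus at most $D(\mu)/m$, and hence zero. By Banyaga's theorem, $\mu=\alpha\circ\Cal$ there, with $\alpha$ additive.

Since $W$ is connected, a small ball inside one Darboux ball can be moved into any other by an element of $\Ham(W)$. As $\Cal$ takes all real values on elements supported in the small ball, $\alpha$ does not depend on $\iota$.
\end{proof}

Next comes an averaging statement in the spirit of Polterovich \cite{P}.

\begin{lemma}\label{lem:average}
Let $\Sigma\subset W$ be a compact set of volume zero, and let $\delta>0$. There are a compactly supported smooth function $\chi\colon W\to[0,1]$, equal to $1$ near $\Sigma$, and elements $\psi_1,\dots,\psi_m\in\Ham(W)$, such that $\max\sum_j\chi\circ\psi_j^{-1}<\delta m$.
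\end{lemma}

\begin{proof}
Let $\Omega$ be a compact neighborhood of $\Sigma$. Choose $h_1,\dots,h_l\in C_c^\infty(W)$ whose Hamiltonian vector fields span the tangent space at every point of $\Omega$. For $y\in\R^l$, let $\sigma_y$ be the time-one map of $\sum_iy_ih_i$. Take a closed cube $Q$ centered at $0\in\R^l$ so small that $y\mapsto\sigma_y(x)$ is a submersion on $Q$ for every $x\in\Omega$, and $\sigma_y^{-1}(\Sigma)\subset\Omega$ for every $y\in Q$. Then $\{y\in Q\mid\sigma_y(x)\in\Sigma\}$ has measure zero for every $x\in W$.

Choose cutoff functions $\chi_i$, each equal to $1$ near $\Sigma$, which decrease pointwise to the indicator function of $\Sigma$. The averages of $\chi_i\circ\sigma_y$ over $y\in Q$ are continuous, are supported in a fixed compact set, and decrease pointwise to zero. By Dini's theorem, one of them has maximum less than $\delta$. Let $\chi$ be the corresponding $\chi_i$. Its average is a uniform limit of Riemann sums $\frac1m\sum_j\chi\circ\sigma_{y_j}$, so we can take $\psi_j=\sigma_{y_j}^{-1}$.
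\end{proof}

\begin{prop}\label{prop:short}
For every $a\in\wt\Ham(W)$ and $\epsilon>0$ there are $m\geq1$ and conjugates $a_1,\dots,a_m$ of $a$ such that $\rho^+(a_1\cdots a_m)\leq\epsilon m$.
\end{prop}

\begin{proof}
Write $a=\wt\phi_H$, where $H$ is supported in $W_k$ and $H\leq h$ for a constant $h>0$. The sets $\Delta_{-s}(W_k)$ decrease with $s$ and their volumes tend to zero, so their intersection $\Sigma$ has volume zero. Apply Lemma \ref{lem:average} with $\delta=\epsilon/h$, and put $\chi_j=\chi\circ\psi_j^{-1}$.

For $\tau>0$, the isotopy $\phi^t_{\tau\chi_1}\cdots\phi^t_{\tau\chi_m}$ is generated by
$$\tau\sum_j\chi_j\circ\big(\phi^t_{\tau\chi_1}\cdots\phi^t_{\tau\chi_{j-1}}\big)^{-1}\,.$$
The maps in parentheses tend uniformly to the identity as $\tau\to0$. Hence this Hamiltonian is at most $\tau\delta m$ for small $\tau$. Choose $s$ so large that this holds for $\tau=he^{-s}$, and that $\chi=1$ on $\Delta_{-s}(W_k)$. Then $H\leq h\,\chi\circ\Delta_{-s}$, so $a\preceq R_s(\wt\phi_{\tau\chi})$.

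Let $a_j$ be the conjugate of $a$ by $\Delta_s\psi_j\Delta_{-s}\in\Ham(W)$. Then $a_j\preceq R_s(\wt\phi_{\tau\chi_j})$, and \eqref{eq:mono} gives
\[
\rho^+(a_1\cdots a_m)\leq\rho^+\big(R_s(\wt\phi_{\tau\chi_1}\cdots\wt\phi_{\tau\chi_m})\big)\leq e^s\tau\delta m=\epsilon m\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}\label{ss:proofB}

Let $\alpha$ be given by Lemma \ref{lem:local}. Apply \eqref{eq:hyp} to $\wt\phi_{tH}$ for $t\in[0,1]$, where $H\geq0$ is nonzero and supported in the interior of a Darboux ball. We see that the additive map $\alpha$ is bounded below on an interval, so it is multiplication by some $c\in\R$. Put
$$\nu=\mu-c\Cal\,,\qquad D=D(\nu)=D(\mu)\,.$$
Then $\nu$ is a homogeneous quasi-morphism vanishing on local elements. We show that $\nu=0$.

\medskip
\tb{Step 1: $\nu$ satisfies \eqref{eq:hyp}.} Let $a=\wt\phi_H$ with $H\geq0$. The support of $H$ can be covered, up to a set of arbitrarily small volume, by finitely many disjoint Darboux balls. We can therefore find a smooth function $\beta\colon W\to[0,1]$, supported in the interiors of such balls, for which $b=\wt\phi_{\beta H}^{-1}\,a$ satisfies $0\leq\Cal(b)\leq1$. We have $1\preceq b\preceq a$. Also $\nu(\wt\phi_{\beta H})=0$, since $\wt\phi_{\beta H}$ is a product of commuting local elements. By \eqref{eq:hyp} and \eqref{eq:mono},
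$$\nu(a)\geq\nu(b)-D\geq-\kappa\rho^+(a)-|c|-D\,.$$
Applying this to $a^j$, dividing by $j$ and letting $j\to\infty$, we get $\nu(a)\geq-\kappa\rho^+(a)$.

\medskip
\tb{Step 2: $\nu\geq0$ on positive elements.} Let $a$ be positive, let $\epsilon>0$, and take $a_1,\dots,a_m$ from Proposition \ref{prop:short}. Their product is positive, so by Step 1
$$m\nu(a)\geq\nu(a_1\cdots a_m)-mD\geq-\kappa\epsilon m-mD\,.$$
Thus $\nu(a)\geq-D$ for every positive $a$. Passing to powers gives $\nu(a)\geq0$. In particular, $a\preceq b$ implies $\nu(a)\leq\nu(b)+D$.

\medskip
\tb{Step 3: $\nu=0$.} Let $a=\wt\phi_H$ be arbitrary, with $H$ supported in $W_k$. Choose $\chi\in C_c^\infty(W)$ with $\chi\geq0$ everywhere and $\chi\geq\max H$ on $W_k$. Write $\wt\phi_\chi$ as a product of $r$ local elements. For an integer $j\geq1$ and $s=\log j$ we have $H\leq\chi\circ\Delta_{-s}$, whence
$$a^j\preceq\wt\phi_{j\chi\circ\Delta_{-s}}=R_s(\wt\phi_\chi)\,.$$
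The right-hand side is again a product of $r$ local elements, so $\nu$ is at most $(r-1)D$ on it. By Step 2, $j\nu(a)\leq rD$ for all $j$, and so $\nu(a)\leq0$. The same holds for $a^{-1}$, and therefore $\nu(a)=0$.

We conclude that $\mu=c\Cal$. Finally, \eqref{eq:hyp} gives $c\Cal(\wt\phi_H)\geq-\kappa$ whenever $0\leq H\leq1$. Since $W$ has infinite volume, this forces $c\geq0$.\qed

\end{document}
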